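\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\epsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\udelta}{\underline\delta}
\newcommand{\odelta}{\overline\delta}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\title[A short proof of the $C^1$ entropy formula]
{A short proof of the Ledrappier--Young entropy formula for $C^1$
diffeomorphisms with dominated splitting}
\author{Claude}
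\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tong's transverse entropy formula for ergodic measures
of $C^1$ diffeomorphisms. If the Oseledets bundle of a positive exponent is
separated by domination from the faster and the slower bundles, then the
increment of partial entropy is that exponent times the increment of the lower,
and also of the upper, leafwise dimension. The exponent may have any
multiplicity. The proof uses a cone estimate for pairs of points and a count of
itineraries. It needs no fake foliations, holonomies or transverse measures.

As applications, we recover the formulas for partial entropy and for metric
entropy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
The entropy of an invariant measure is limited by the rates at which the
dynamics expands. Ruelle \cite{Ruelle} bounded it by the sum of the positive
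Lyapunov exponents, Pesin \cite{Pesin} showed that smooth measures of
sufficiently smooth maps attain this bound, and Young \cite{Young} brought in
the dimension of the measure in the case of surfaces. The general formula for
$C^2$ diffeomorphisms is due to Ledrappier and Young \cite{LY1,LY2}: each
positive exponent contributes to the entropy in proportion to the dimension
that the measure gains between two consecutive unstable manifolds. Their proof
needs certain holonomies to be Lipschitz, which Brown \cite{Brown} later
verified in class $C^{1+\alpha}$.

In class $C^1$, a dominated splitting still provides unstable manifolds
\cite{ABC} and formulas of Pesin type \cite{ST,WWZ}, but the holonomies are in
general only H\"older. Gan, Tong and Yang \cite{Part1} worked with holonomies of
fake foliations, whose H\"older exponents can be made close to one. With these
tools Tong \cite{Part2} proved the transverse entropy formula for an exponent of
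multiplicity one. In \cite{Part3} Tong removed the restriction on the
multiplicity, replacing the differentiation step by a comparison of conditional
information. That proof still builds on the fake foliations, H\"older holonomies
and straightening maps of \cite{Part1,Part2}. It estimates a transverse
dimension, and then converts the estimate by slicing inequalities for measures.

The purpose of this paper is to prove the formula without these constructions.
Let $f$ be a $C^1$ diffeomorphism of a compact Riemannian manifold $M$ without
boundary, and let $m$ be an ergodic $f$-invariant Borel probability measure with
positive Lyapunov exponents $\lambda_1>\dots>\lambda_u>0$.

\begin{maintheorem}[Theorem \ref{thm:transverse}]
Let $1\leq i\leq u$. If $E^{(i-1)}\oplus E^i\oplus E^{\widehat{(i)}}$ is
dominated on $\supp m$, then
\[
 \udelta_i-\udelta_{i-1}=\odelta_i-\odelta_{i-1}
 =\frac{h_i-h_{i-1}}{\lambda_i}\leq\dim E^i .
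\]
\end{maintheorem}

Here $h_j$ is the entropy along the $j$-th unstable manifolds, and
$\udelta_j,\odelta_j$ are the lower and upper dimensions of $m$ along them. The
case $i\geq2$, $\dim E^i=1$ is the main theorem of \cite{Part2}. All three
theorems stated below are contained in \cite{Part3}. Only their proof is new,
and it uses no result of \cite{Part1,Part2,Part3}.

\subsection{Entropy formulas}
In this section we fix the notation and state the results. Let $E^j$ be the
Oseledets bundle of $\lambda_j$, let $E^{(j)}=E^1\oplus\dots\oplus E^j$, and let
$E^{\widehat{(j)}}$ be the sum of all the other Oseledets bundles. We put
$E^{(0)}=\{0\}$ and $\lambda_{u+1}=0$. Thus, for $0\leq j\leq u$, no exponent in
$E^{\widehat{(j)}}$ exceeds $\lambda_{j+1}$.

Call $j\in\{0,\dots,u\}$ \emph{admissible} if $E^{(j)}\oplus E^{\widehat{(j)}}$
is dominated on $\Lambda=\supp m$. This means that it extends to a continuous
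invariant splitting over $\Lambda$ and that, for some $n\geq1$, we have
$|Df^nw|\leq\frac12|Df^nv|$ for all unit vectors $v\in E^{(j)}_x$,
$w\in E^{\widehat{(j)}}_x$ and all $x\in\Lambda$. A splitting with a zero bundle
counts as dominated. The hypothesis of the Main Theorem says that $i-1$ and $i$
are admissible.

Put $W^0(x)=\{x\}$ and, for $1\leq j\leq u$,
\[
 W^j(x)=\Big\{y\in M:\limsup_{n\to\infty}\frac1n\log\dist(f^{-n}x,f^{-n}y)
 \leq-\lambda_j\Big\}.
\]
These sets are the classes of an $f$-invariant Borel equivalence relation. If
$j\geq1$ is admissible, then for almost every $x$ the leaf $W^j(x)$ is an
injectively immersed $C^1$ manifold \cite[Proposition 8.9]{ABC}. We denote its
intrinsic balls by $B^j(x,r)$.

For a measurable partition $\alpha$ we write $m^\alpha_x$ for the conditional
measure on the atom $\alpha(x)$; see \cite{Rokhlin}. The notation
$\alpha\prec\beta$ means that $\beta$ refines $\alpha$, and $\alpha$ is
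\emph{increasing} if $f\alpha\prec\alpha$.

\begin{definition}
An increasing measurable partition $\zeta$ is \emph{subordinate} to $W^j$ if
$\bigvee_{n\geq0}f^{-n}\zeta$ separates points and, for almost every $x$, the
atom $\zeta(x)$ is a neighborhood of $x$ in the manifold $W^j(x)$.
\end{definition}

For the existence of such partitions see \cite{LS,WWZ}. Given one, set
$h_j=H(\zeta\mid f\zeta)$ and
\[
 \udelta_j=\liminf_{r\to0}\frac{\log m^\zeta_x(B^j(x,r))}{\log r},\qquad
 \odelta_j=\limsup_{r\to0}\frac{\log m^\zeta_x(B^j(x,r))}{\log r}.
\]
As in \cite[Section 7]{LY2}, these limits are finite almost everywhere and
$f$-invariant, hence constant almost everywhere. We put
$h_0=\udelta_0=\odelta_0=0$.

\begin{theorem}[Transverse entropy formula]\label{thm:transverse}
If $1\leq i\leq u$ and both $i-1$ and $i$ are admissible, then
$\udelta_i-\udelta_{i-1}=\odelta_i-\odelta_{i-1}$. Their common value $\gamma_i$
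satisfies
\[
 h_i-h_{i-1}=\lambda_i\gamma_i,\qquad 0\leq\gamma_i\leq\dim E^i .
\]
\end{theorem}

\begin{theorem}[Partial entropy formula]\label{thm:partial}
If $1,\dots,i$ are admissible, then
$\udelta_i=\odelta_i=\sum_{k\leq i}\gamma_k$ and
$h_i=\sum_{k\leq i}\lambda_k\gamma_k$.
\end{theorem}

\begin{theorem}[Metric entropy formula]\label{thm:metric}
If $u$ is admissible, then $h_m(f)=h_u$. In particular, if $1,\dots,u$ are
admissible, then $h_m(f)=\sum_{k\leq u}\lambda_k\gamma_k$.
\end{theorem}

Besides the theorems of Oseledets, Birkhoff, Rokhlin and Lusin, we use the
\emph{density theorem} \cite[Corollary 2.14]{Mattila}: if $\mu$ is a finite
Borel measure on $\R^d$ and $A$ is measurable, then
$\mu(A\cap B(x,r))/\mu(B(x,r))\to1$ as $r\to0$ for $\mu$-almost every $x\in A$.

\bigskip
\textbf{Strategy of proof:}
Code orbits by a fine finite partition and put $r=\e^{-n\lambda_i}$. A typical
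cylinder of length $n$ has mass about $\e^{-nh_{i-1}}$ in $W^{i-1}$. In $W^i$ it
has mass about $\e^{-nh_i}$ and diameter at most about $r$. Counting the
cylinders in a ball of radius $r$ gives the lower bound for $h_i-h_{i-1}$. This
step is the argument of \cite[Section 10]{LY2} and \cite[Section 4]{Part2}.

For the upper bound we show that the $r$-neighborhood of a local
$W^{i-1}$-leaf meets at most about $\e^{nh_{i-1}}$ typical cylinders. Take two
points of this neighborhood whose itineraries agree up to a time $k<n$. Around
time $k$ their difference either lies in the cone about $E^{(i-1)}$ or is still
tiny. In both cases Lusin's theorem shows that, for most $k$, the leaves through
the two points give nearly the same distribution for the next symbol. Hence one
system of weights fits all typical itineraries in the neighborhood, and this
bounds their number. Packing disjoint balls along the leaf then compares the two
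conditional measures directly, for lower and upper dimensions at once.

Weighting cylinders by products of conditional probabilities is classical in
data compression \cite{CT}, and it is the key idea of \cite{Part3}, the work
closest to ours. There the probabilities come from a transverse grid, which is
built and controlled by holonomy. Here they come from Lemma \ref{lem:lusin}, and
the only geometry needed is the cone estimate of Lemma \ref{lem:chord}. That
estimate is of a standard kind; compare \cite[Section 8]{ABC}. The small boundary
and coboundary arguments of Section \ref{sec:entropy} go back to \cite{LS}, and
the Borel--Cantelli step in Section \ref{sec:upper} is in the spirit of
\cite[Section 11.3]{LY2}.

\bigskip
\textbf{Organization:}
Section \ref{sec:geometry} proves the cone estimate. Section \ref{sec:entropy}
expresses $h_j$, $\udelta_j$ and $\odelta_j$ through itineraries and Euclidean
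balls. Section \ref{sec:lower} gives the lower bound for $h_i-h_{i-1}$. Section
\ref{sec:formulas} gives the upper bound and the three theorems.

\section{Geometry preparation}\label{sec:geometry}
In this section we describe how $f$ acts on the difference of two nearby points,
and we use the result to recognize the leaves $W^j$.

\subsection{Fast and slow chords}
Embed $M$ smoothly in $\R^d$. From now on we use the Euclidean norm and the open
Euclidean balls $B(x,r)$. This changes lengths and distances by bounded factors,
so it affects neither the hypotheses nor the conclusions.

Let $j$ be admissible. At a point $x\in\Lambda$, each $v\in\R^d$ decomposes as
\[
 v=v^++v^-+v^\perp,\qquad v^+\in E^{(j)}_x,\quad
 v^-\in E^{\widehat{(j)}}_x,\quad v^\perp\perp T_xM .
\]
The projections $v\mapsto v^\pm$ are continuous in $x$. Let $C_0\geq1$ bound
their norms, for all admissible $j$.

\begin{definition}
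For $x\in\Lambda$ and $y\in M$, the \emph{chord} $[x,y]$ is the vector $v=y-x$,
decomposed at $x$. It is \emph{$j$-fast} if $|v^-|\leq|v^+|$, and
\emph{$j$-slow} otherwise.
\end{definition}

Being slow is an open condition on $(x,y)$, and slow chords are nonzero. For
chords, $|v^\perp|=o(|v|)$ uniformly. So we can fix $\rho_0>0$ such that, for
all admissible $j$,
\begin{equation}\label{eq:norm}
 |v|\leq3\max\{|v^+|,|v^-|\}\quad\text{for every chord with }|v|\leq\rho_0,
\end{equation}
and such that the projections $v\mapsto v^\pm$ change by at most $1/100$ in
operator norm when the base point moves by at most $\rho_0$. When $x$ and $y$
are given we write $v_k=[f^kx,f^ky]$. We also write
$S_n\varphi=\sum_{k=0}^{n-1}\varphi\circ f^k$.

\begin{lemma}\label{lem:chord}
For every $\eps>0$ there are $N,C\geq1$, $0<\rho\leq\min\{\rho_0,\eps\}$ and,
for each admissible $j$, continuous functions $\varphi_j,\psi_j$ on $\Lambda$
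with
\[
 \int\varphi_j\,dm>\lambda_j-\eps\quad(\text{if }j\geq1),\qquad
 \int\psi_j\,dm<\lambda_{j+1}+\eps,
\]
such that the following holds whenever $x\in\Lambda$, $y\in M$, $n\geq N$ and
$|v_k|\leq\rho$ for $0\leq k\leq n$.
\begin{itemize}
\item[(a)] If $v_0$ is $j$-fast, then $|v_n^-|\leq\frac14|v_n^+|$ and
 $|v_0|\leq C\e^{-S_n\varphi_j(x)}|v_n|$.
\item[(b)] If $v_n$ is $j$-slow, then $v_0$ is $j$-slow and
 $|v_n|\leq C\e^{S_n\psi_j(x)}|v_0|$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume $y\neq x$. Let $a_n(x)$ be the least expansion of $Df^n_x$ on
$E^{(j)}_x$, and let $b_n(x)$ be its norm on $E^{\widehat{(j)}}_x$. Put
\[
 \varphi_j=\frac1N\log\frac{a_N}{6C_0},\qquad
 \psi_j=\frac1N\log(6C_0b_N).
\]
If one of the two bundles is zero, the corresponding case (a) or (b) does not
occur, and we take that function to be $0$. Choose $N$ so large that the
integral inequalities hold, by Oseledets' theorem and bounded convergence, and
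that $b_n\leq a_n/16$ for all $n\geq N$, by domination.

Since $f$ is $C^1$ and the splitting is invariant,
\[
 v_n^\pm=Df^n_xv_0^\pm+o(|v_0|)\qquad
 \text{uniformly for }x\in\Lambda,\ N\leq n\leq2N .
\]
If $v_0$ is fast, then $|v_0|\leq3|v_0^+|$ by \eqref{eq:norm}. For small $\rho$
and $N\leq n\leq2N$ we therefore have
\[
 |v_n^+|\geq\tfrac12a_n(x)|v_0^+|,\qquad |v_n^-|\leq\tfrac18a_n(x)|v_0^+| .
\]
Every $n\geq N$ is a sum of integers in $[N,2N]$, so the first assertion of (a)
follows. It implies the first assertion of (b).

The same estimates control the growth over $N$ steps. If $v_0$ is fast, then
$|v_N|\geq|v_N^+|/C_0\geq\e^{N\varphi_j(x)}|v_0|$. If $v_N$ is slow and $\rho$
is small, then $|v_N|\leq3|v_N^-|\leq\e^{N\psi_j(x)}|v_0|$.

Put $t_k=\log|v_k|$. In case (a), $v_k$ is fast for $N\leq k\leq n$, so
\[
 t_{k+N}-t_k\geq N\varphi_j(f^kx)\qquad(N\leq k\leq n-N).
\]
Sum over $k$ and divide by $N$. Since $\varphi_j$ and the increments
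$t_{k+1}-t_k$ are uniformly bounded, we get $t_n-t_0\geq S_n\varphi_j(x)-O(1)$,
with a constant independent of $n$, $x$, $y$. In case (b), $v_k$ is slow for
$0\leq k\leq n-N$. Summing $t_{k+N}-t_k\leq N\psi_j(f^kx)$ over
$0\leq k\leq n-2N$ gives $t_n-t_0\leq S_n\psi_j(x)+O(1)$.
\end{proof}

\subsection{Unstable manifolds}
Fix $0<\eps<1$ with $2\eps<\lambda_j-\lambda_{j+1}$ for $1\leq j\leq u$, and
take $N,C,\rho,\varphi_j,\psi_j$ from Lemma \ref{lem:chord}. Call $x\in\Lambda$
\emph{generic} if the backward Birkhoff averages at $x$ of every continuous
function on $\Lambda$ converge to its integral. Almost every point is generic.

\begin{lemma}\label{lem:leaf}
Let $j$ be admissible, let $x$ be generic, and suppose that $|v_k|\leq\rho$ for
all $k\leq0$. Then $y\in W^j(x)$ if and only if $v_k$ is $j$-fast for all
$k\leq0$. In that case $|v_0^-|\leq\frac14|v_0^+|$.
\end{lemma}

\begin{proof}
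For $j=0$ both conditions say that $y=x$. Let $j\geq1$. If some $v_{-l}$ is
slow, Lemma \ref{lem:chord}(b) on the time intervals $[-n,-l]$ gives
\[
 \liminf_{n\to\infty}\frac1n\log|v_{-n}|\geq-\int\psi_j\,dm>-\lambda_j,
\]
so $y\notin W^j(x)$. If all the $v_{-n}$ are fast, part (a) gives
$|v_0^-|\leq\frac14|v_0^+|$ and
$\limsup\frac1n\log|v_{-n}|\leq-\lambda_j+\eps<0$. In particular $v_{-n}\to0$.
The notion of a fast chord does not depend on $\eps$, so in the remote past we
may apply Lemma \ref{lem:chord}(a) with any smaller $\eps$. Hence the upper
limit is at most $-\lambda_j$.
\end{proof}

\section{Partial entropy}\label{sec:entropy}
In this section we construct partitions $\xi_j$ from itineraries and show that
they compute $h_j$, $\udelta_j$ and $\odelta_j$.

Cut $\R^d$ into half-open cubes of diameter $\rho$, and let $\partial$ be the
union of their faces. If the grid is translated at random, a given point lies
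within $k^{-2}$ of $\partial$ with probability $O(k^{-2})$. By Fubini's theorem
we can therefore choose the grid so that
$\sum_km\{x:\dist(x,\partial)\leq k^{-2}\}<\infty$. Let $\cP$ be the resulting
finite partition of $M$, and put $\cP_n=\bigvee_{k=1}^nf^{-k}\cP$. The
\emph{past} of $x$ is the sequence $(\cP(f^{-k}x))_{k\geq0}$.

By the Borel--Cantelli lemma, there is an invariant Borel set $X$ of full
measure whose points are generic and satisfy $\dist(f^{-k}x,\partial)>k^{-2}$
for all large $k$. Points of one leaf approach each other exponentially under
$f^{-1}$. Hence
\begin{equation}\label{eq:past}
 \text{if $x\in X$ and $y\in W^j(x)$, their pasts differ in finitely many
 places.}
\end{equation}
For admissible $j$, define a partition of $X$ by
\[
 \xi_j(x)=\{y\in X\cap W^j(x):\ y\text{ has the same past as }x\}.
\]
Directly from the definition, $f^{-1}\xi_j=\xi_j\vee f^{-1}\cP$. In particular
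$\xi_j$ is increasing. Also $\xi_i\prec\xi_{i-1}$ when both are defined.

\begin{lemma}
The partition $\xi_j$ is measurable.
\end{lemma}

\begin{proof}
We need countably many measurable unions of atoms that separate the atoms. The
elements of the partitions $f^k\cP$, $k\geq0$, separate atoms with different
pasts. Suppose that $x,y\in X$ have the same past and $y\notin\xi_j(x)$. By
Lemma \ref{lem:leaf}, some chord $[f^{-k}x,f^{-k}y]$ is slow. This persists when
$y$ moves in a neighborhood $U$ taken from a fixed countable base of $M$, so
$U\cap\xi_j(x)=\emptyset$. Thus $\{z\in X:\xi_j(z)\cap U\neq\emptyset\}$ is a
union of atoms that contains $y$ but not $x$. It is the projection of a Borel
subset of $X\times X$, hence measurable \cite[Theorem 21.10]{Kechris}.
\end{proof}

Write $m^j_x=m^{\xi_j}_x$. We choose these measures so that, for every $x\in X$,
the measure $m^j_x$ is carried by $\xi_j(x)$ and depends only on this atom.

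\begin{proposition}\label{prop:compare}
We have $h_j=H(f^{-1}\cP\mid\xi_j)$. For almost every $x$, the lower and upper
limits of $\log m^j_x(B(x,r))/\log r$ as $r\to0$ are $\udelta_j$ and
$\odelta_j$.
\end{proposition}

\begin{proof}
The case $j=0$ is trivial. Let $j\geq1$, let $\zeta$ be subordinate to $W^j$,
and put $\beta=\zeta\vee\xi_j$. By \eqref{eq:past}, a leaf meets only countably
many atoms of $\xi_j$. A leaf also contains only countably many atoms of $\zeta$
with nonempty interior, and almost every point lies in such an atom. So if
$\alpha$ is either $\zeta$ or $\xi_j$, almost every $m^\alpha_x$ is carried by
countably many atoms of $\beta$. It follows that
$g(x)=-\log m^\alpha_x(\beta(x))$ is finite almost everywhere, and that
$m^\beta_x$ is the normalized restriction of $m^\alpha_x$ to $\beta(x)$.

Let $I_\alpha(x)=-\log m^\alpha_x((f^{-1}\alpha)(x))$, so that
$\int I_\alpha\,dm=H(\alpha\mid f\alpha)$, and define $I_\beta$ likewise.
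Computing $-\log m^\alpha_x((f^{-1}\beta)(x))$ by conditioning first on
$f^{-1}\alpha$, or first on $\beta$, gives $I_\alpha+g\circ f=g+I_\beta$. Hence
\[
 S_nI_\alpha+g\circ f^n=g+S_nI_\beta .
\]
Divide by $n$. Since $g\circ f^n/n\to0$ in measure, Birkhoff's theorem for
nonnegative functions gives $\int I_\alpha\,dm=\int I_\beta\,dm$. This holds for
both choices of $\alpha$, so
$h_j=H(\xi_j\mid f\xi_j)=H(f^{-1}\cP\mid\xi_j)$.

By the density theorem, $m^\zeta_x$, $m^\beta_x$ and $m^j_x$ have the same lower
and upper dimensions at almost every $x$, when these are computed with Euclidean
balls. It remains to pass to intrinsic balls for $m^\zeta_x$. The leaf is
covered by the interiors of countably many compact embedded $C^1$ discs $D$. For
$y$ in the interior of $D$ there is $c\geq1$ such that, for small $r$,
\[
 D\cap B(y,r/c)\subseteq B^j(y,r)\subseteq B(y,cr).
\]
The density theorem, applied to each $D$, finishes the proof.
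\end{proof}

Thus $\cP$ and $\xi_j$ depend on $\eps$, but the quantities they compute do not.
By monotonicity in $r$, the dimensions can be computed along any sequence of
radii $c\,\e^{-an}$ with $a,c>0$.

For $z\in X$, the distribution of the next symbol on the atom $\xi_j(z)$ is the
probability vector
\[
 p^j_z(A)=m^j_z(f^{-1}A),\qquad A\in\cP .
\]
Since $f^{-n}\xi_j=\xi_j\vee\cP_n$, successive conditioning and the invariance
of $m$ give, for almost every $x$ and all $n$,
\begin{equation}\label{eq:product}
 m^j_x(\cP_n(x))=\prod_{k=0}^{n-1}p^j_{f^kx}\big(\cP(f^{k+1}x)\big).
\end{equation}
By Birkhoff's theorem and Proposition \ref{prop:compare},
$-\frac1n\log m^j_x(\cP_n(x))\to h_j$ almost everywhere.

For $t\in\mathbb N$, let $\Gamma_t$ be the set of $x\in X$ such that, for all
admissible $j$ and all $n\geq t$, formula \eqref{eq:product} holds and
\begin{gather}
 \e^{-n(h_j+\eps)}\leq m^j_x(\cP_n(x))\leq\e^{-n(h_j-\eps)},\label{eq:mass}\\
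 S_n\varphi_j(x)\geq n(\lambda_j-\eps)\quad(\text{if }j\geq1),\qquad
 \max_{0\leq k\leq n}S_k\psi_j(x)\leq n(\lambda_{j+1}+\eps).\label{eq:rates}
\end{gather}
By Birkhoff's theorem, and because $\lambda_{j+1}+\eps>0$, the sets $\Gamma_t$
increase to a set of full measure.

\section{Lower bound for transverse entropy}\label{sec:lower}
In this section we compare the two conditional measures of a ball by counting
cylinders. Assume that $i-1$ and $i$ are admissible, and put
$\Delta=h_i-h_{i-1}$.

\begin{proposition}\label{prop:lower}
Both $\udelta_i-\udelta_{i-1}$ and $\odelta_i-\odelta_{i-1}$ are at most
$(\Delta+2\eps)/(\lambda_i-2\eps)$.
\end{proposition}

\begin{proof}
Fix $t$, let $n$ be large, and put $r=\e^{-n(\lambda_i-2\eps)}$. Let
$x\in\Gamma_t$, and let $Q\in\cP_n$ contain a point $y$ of
$\Gamma_t\cap\xi_{i-1}(x)\cap B(x,r)$. For every $y'\in Q\cap\xi_i(x)$, the
chord $[y,y']$ is $i$-fast by Lemma \ref{lem:leaf}. So Lemma \ref{lem:chord}(a)
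and \eqref{eq:rates} give $|y'-y|\leq C\rho\,\e^{-n(\lambda_i-\eps)}\leq r$.
Together with \eqref{eq:mass} at $y$, this shows that
\[
 Q\cap\xi_i(x)\subseteq B(x,2r),\qquad
 m^{i-1}_x(Q)\leq\e^{n(\Delta+2\eps)}m^i_x(Q).
\]
Sum over these $Q$ and use the density theorem. For almost every $x\in\Gamma_t$
and all large $n$,
\[
 \tfrac12m^{i-1}_x(B(x,r))\leq m^{i-1}_x(\Gamma_t\cap B(x,r))
 \leq\e^{n(\Delta+2\eps)}m^i_x(B(x,2r)).
\]
Now take logarithms, divide by $\log r$, and pass to the lower or the upper
limit.
\end{proof}

\section{Entropy formulas}\label{sec:formulas}
In this section we bound the number of itineraries in a thin tube, deduce the
upper bound for $h_i-h_{i-1}$, and prove the three theorems.

\subsection{Counting itineraries in a tube}\label{sec:count}
Fix an admissible $j$. In this subsection ``slow'' means $j$-slow, and
$p_z=p^j_z$. Put
\[
 \sigma=\eps/\#\cP,\qquad \tau=\eps/\log(1/\sigma).
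\]
By Lusin's theorem there is a compact set $K\subseteq X$ with $m(K)>1-\tau$ on
which $z\mapsto p_z$ and all the maps $z\mapsto\cP(f^{-k}z)$, $k\geq0$, are
continuous.

\begin{lemma}\label{lem:lusin}
There is $L\in\mathbb N$ with the following property. If $z,z'\in K$ have the
same past and $\|p_z-p_{z'}\|_\infty\geq\sigma$, then for some $0\leq l\leq L$
the chord $[f^{-l}z,f^{-l}z']$ is slow and longer than $1/L$.
\end{lemma}

\begin{proof}
The pairs $(z,z')$ that satisfy the hypothesis form a compact set. For each of
them $z'\notin\xi_j(z)$, because $p$ is constant on atoms. By Lemma
\ref{lem:leaf}, some chord $[f^{-l}z,f^{-l}z']$ with $l\geq0$ is slow, and hence
nonzero. So each pair satisfies the conclusion for some $L$. The conclusion is
an open condition that gets weaker as $L$ grows, so by compactness one $L$
serves for all pairs.
\end{proof}

Let $G_t$ be the set of $x\in\Gamma_t$ such that
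\begin{equation}\label{eq:visits}
 \#\{0\leq k<n:f^kx\notin K\}\leq\tau n\qquad\text{for all }n\geq t .
\end{equation}
These sets also increase to a set of full measure.

\begin{definition}
An \emph{$r$-tube} is a set $T\subseteq X$ whose points have the same past and
in which every slow chord $[y,y']$, $y,y'\in T$, has length at most $r$.
\end{definition}

\begin{proposition}\label{prop:count}
Fix $t$. For all large $n$, every $\e^{-n(\lambda_{j+1}+2\eps)}$-tube
$T\subseteq G_t$ meets at most $\e^{n(h_j+4\eps)}$ atoms of $\cP_n$.
\end{proposition}

\begin{proof}
Take $n\geq t$ so large that $C\e^{-\eps n}\leq1/L$ and
$\sigma^{L+N}\geq\e^{-\eps n}$. The \emph{name} of $y$ is the word
$\cP(fy)\cdots\cP(f^ny)$. We have to count the names of the points of $T$.

Let $L+N\leq k<n$. Suppose that the names of $y,y'\in T$ have the same first $k$
letters and that $f^ky,f^ky'\in K$. We claim that
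\begin{equation}\label{eq:close}
 \|p_{f^ky}-p_{f^ky'}\|_\infty<\sigma .
\end{equation}
The points $f^ky$ and $f^ky'$ have the same past. If \eqref{eq:close} fails,
Lemma \ref{lem:lusin} gives a time $s$ with $N\leq s\leq k$ at which
$[f^sy,f^sy']$ is slow and longer than $1/L$. By Lemma \ref{lem:chord}(b), the
chord $[y,y']$ is slow as well. Since $T$ is a tube, the same lemma and
\eqref{eq:rates} give
\[
 1/L<C\e^{S_s\psi_j(y)}|y'-y|
 \leq C\e^{n(\lambda_{j+1}+\eps)}\e^{-n(\lambda_{j+1}+2\eps)}=C\e^{-\eps n}.
\]
This contradicts the choice of $n$, and the claim follows.

To each word $\omega$ of length $k<n$ we attach a probability vector $q_\omega$
on $\cP$. If some $y\in T$ has a name beginning with $\omega$ and satisfies
$f^ky\in K$, choose one such $y$ and put $q_\omega=p_{f^ky}$. Otherwise choose
$q_\omega$ arbitrarily. Give the word $A_1\cdots A_n$ the weight
\[
 \prod_{k=0}^{n-1}\big(q_{A_1\cdots A_k}(A_{k+1})+\sigma\big).
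\]
Summing over $A_n,A_{n-1},\dots,A_1$ in turn, we find that the total weight of
all words is $(1+\sigma\#\cP)^n\leq\e^{\eps n}$.

Now let $A_1\cdots A_n$ be the name of a point $y\in T$. If $k\geq L+N$ and
$f^ky\in K$, the $k$-th factor is at least $p_{f^ky}(A_{k+1})$, by
\eqref{eq:close}. By \eqref{eq:visits} there are at most $L+N+\tau n$ other
factors, and each of them is at least $\sigma\geq\sigma p_{f^ky}(A_{k+1})$. By
\eqref{eq:product} and \eqref{eq:mass}, the weight of the name is at least
\[
 \sigma^{L+N+\tau n}\,m^j_y(\cP_n(y))\geq\e^{-2\eps n}\e^{-n(h_j+\eps)} .
\]
Since the total weight is at most $\e^{\eps n}$, there are at most
$\e^{n(h_j+4\eps)}$ such names.
\end{proof}

\subsection{Upper bound for transverse entropy}\label{sec:upper}
Assume again that $i-1$ and $i$ are admissible, and put $\Delta=h_i-h_{i-1}$. We
apply Section \ref{sec:count} with $j=i-1$, and fix $t$ so that $G=G_t$ has
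positive measure. An atom of $\cP_n$ that meets $G\cap\xi_i(x)$ has
$m^i_x$-measure at most $\e^{-n(h_i-\eps)}$, by \eqref{eq:mass}. So for large
$n$, uniformly in $x\in X$, Proposition \ref{prop:count} gives
\begin{equation}\label{eq:tube}
 m^i_x(T\cap G)\leq\e^{-n(\Delta-5\eps)}\quad
 \text{for every $\e^{-n(\lambda_i+2\eps)}$-tube }T\subseteq\xi_i(x).
\end{equation}
We use two kinds of tubes: neighborhoods of strong leaves and flat slabs.

\begin{lemma}\label{lem:tubes}
Let $x\in X$ and $0<r<1$.
\begin{itemize}
\item[(a)] The points of $\xi_i(x)$ at distance less than $r$ from
 $\xi_{i-1}(x)$ form a $20C_0r$-tube.
\item[(b)] The atom $\xi_i(x)$ is a union of $O(r^{-\dim E^i})$ Borel $r$-tubes.
\end{itemize}
\end{lemma}

\begin{proof}
The points of $\xi_i(x)$ have the same past and lie within $\rho_0$ of one
another. Let $v=[y,y']$ be an $(i-1)$-slow chord with $y,y'\in\xi_i(x)$.

(a) Suppose that $|y-z|<r$ and $|y'-z'|<r$, where $z,z'\in\xi_{i-1}(x)$. For a
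base point $s\in\Lambda$ put $\Phi_s(w)=|w^-|-\frac14|w^+|$, with $w\in\R^d$
decomposed at $s$ for the index $i-1$. Since $v$ is slow, \eqref{eq:norm} gives
$\Phi_y(v)\geq\frac34|v^-|\geq\frac14|v|$. By the choice of $\rho_0$, it follows
that $\Phi_z(v)\geq\frac15|v|$. On the other hand, $\Phi_z(z'-z)\leq0$ by Lemma
\ref{lem:leaf}, and $\Phi_z$ is $2C_0$-Lipschitz. Hence $\Phi_z(v)\leq4C_0r$,
and $|v|\leq20C_0r$.

(b) Let $a,b,c$ be the components of $v$ in $E^{(i-1)}_y$, $E^i_y$,
$E^{\widehat{(i)}}_y$. Slowness means $|a|<|b+c|$, and Lemma \ref{lem:leaf} for
the index $i$ gives $|c|\leq\frac14|a+b|$. Therefore $|c|\leq\frac23|b|$ and
$|v|\leq3|b+c|\leq5|b|$. Let $\pi_x:\R^d\to E^i_x$ be the projection, which is
the difference of the projections $w\mapsto w^+$ at $x$ for the indices $i$ and
$i-1$. By the choice of $\rho_0$ we have $|b-\pi_xv|\leq|v|/50$, so
$|v|\leq6|\pi_xv|$. Cut the bounded set $\pi_x(M)$ into $O(r^{-\dim E^i})$ Borel
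pieces of diameter at most $r/6$. Their preimages in $\xi_i(x)$ are $r$-tubes.
\end{proof}

\begin{proposition}\label{prop:upper}
Both $\udelta_i-\udelta_{i-1}$ and $\odelta_i-\odelta_{i-1}$ are at least
$(\Delta-6\eps)/(\lambda_i+3\eps)$. Moreover,
$\Delta\leq(\lambda_i+2\eps)\dim E^i+5\eps$.
\end{proposition}

\begin{proof}
Put $r=\e^{-n(\lambda_i+3\eps)}$ and
\[
 Y_n=\big\{z\in G:\ m^{i-1}_z(B(z,2r))
 \leq\e^{n(\Delta-6\eps)}m^i_z(G\cap B(z,r))\big\}.
\]
Given $x\in X$, choose a maximal set $Z\subseteq Y_n\cap\xi_{i-1}(x)$ whose
points are at mutual distance at least $2r$. The balls $B(z,2r)$, $z\in Z$,
cover $Y_n\cap\xi_{i-1}(x)$. The balls $B(z,r)$ are disjoint, and by Lemma
\ref{lem:tubes}(a) their union meets $\xi_i(x)$ in a $20C_0r$-tube. For large
$n$ we have $20C_0r\leq\e^{-n(\lambda_i+2\eps)}$, so \eqref{eq:tube} gives
\[
 m^{i-1}_x(Y_n)\leq\sum_{z\in Z}m^{i-1}_x(B(z,2r))
 \leq\e^{n(\Delta-6\eps)}\sum_{z\in Z}m^i_x(G\cap B(z,r))\leq\e^{-\eps n}.
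\]
Integrating over $x$, we get $m(Y_n)\leq\e^{-\eps n}$. By the Borel--Cantelli
lemma and the density theorem, almost every $x\in G$ satisfies
\[
 m^{i-1}_x(B(x,2r))\geq\tfrac12\e^{n(\Delta-6\eps)}m^i_x(B(x,r))
\]
for all large $n$. Take logarithms, divide by $\log r$, and pass to the lower or
the upper limit. This proves the first assertion.

For the second, choose $x$ with $m^i_x(G)>0$. By Lemma \ref{lem:tubes}(b) and
\eqref{eq:tube},
\[
 0<m^i_x(G)=O\big(\e^{n(\lambda_i+2\eps)\dim E^i}\,\e^{-n(\Delta-5\eps)}\big)
 \qquad(n\to\infty),
\]
and the bound on $\Delta$ follows.
\end{proof}

\subsection{Entropy formulas}

\begin{proof}[Proof of Theorem \ref{thm:transverse}]
Let $\eps\to0$ in Propositions \ref{prop:lower} and \ref{prop:upper}. This gives
\[
 \udelta_i-\udelta_{i-1}=\odelta_i-\odelta_{i-1}
 =\frac{h_i-h_{i-1}}{\lambda_i}\leq\dim E^i .
\]
Finally, $h_i\geq h_{i-1}$ by Proposition \ref{prop:compare}, because
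$\xi_i\prec\xi_{i-1}$.
\end{proof}

The Main Theorem is now proved. The other two formulas follow quickly.

\begin{proof}[Proof of Theorem \ref{thm:partial}]
Add the identities of Theorem \ref{thm:transverse} for the indices $1,\dots,i$,
and recall that $h_0=\udelta_0=\odelta_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:metric}]
Apply Section \ref{sec:count} with $j=u$, so that $\lambda_{j+1}=0$. Let $\xi$
be the partition of $X$ according to the past, and put
$h=h_m(f,\cP)=H(f^{-1}\cP\mid\xi)$. Since $\xi\prec\xi_u$, we have $h\geq h_u$.

As in \eqref{eq:product}, $-\frac1n\log m^\xi_y(\cP_n(y))\to h$ almost
everywhere. So for some $t$ there is a set $G\subseteq G_t$ of positive measure
on which $m^\xi_y(\cP_n(y))\leq\e^{-n(h-\eps)}$ for all $n\geq t$. Choose $x$
with $m^\xi_x(G)>0$. The set $G\cap\xi(x)\subseteq\R^d$ is a union of
$O(\e^{2d\eps n})$ sets of diameter at most $\e^{-2\eps n}$, and each of these
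is an $\e^{-2\eps n}$-tube. By Proposition \ref{prop:count},
\[
 0<m^\xi_x(G)=O\big(\e^{2d\eps n}\,\e^{n(h_u+4\eps)}\,\e^{-n(h-\eps)}\big).
\]
Thus $h_u\leq h_m(f,\cP)\leq h_u+(2d+5)\eps$. As $\eps\to0$ the diameter of
$\cP$ tends to $0$, and therefore $h_m(f,\cP)\to h_m(f)$
\cite[Theorem 8.3]{Walters}. Hence $h_m(f)=h_u$. The last assertion follows from
Theorem \ref{thm:partial}.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{ABC}
F.~Abdenur, C.~Bonatti, and S.~Crovisier.
Nonuniform hyperbolicity for $C^1$-generic diffeomorphisms.
\emph{Israel J. Math.}, 183:1--60, 2011.

\bibitem{Brown}
A.~Brown.
Smoothness of stable holonomies inside center-stable manifolds.
\emph{Ergodic Theory Dynam. Systems}, 42:3593--3618, 2022.

\bibitem{CT}
T.~M. Cover and J.~A. Thomas.
\emph{Elements of Information Theory}. Wiley, second edition, 2006.

\bibitem{Part1}
S.~Gan, Y.~Tong, and J.~Yang.
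Ledrappier--Young entropy formula for $C^1$ diffeomorphisms with dominated
splitting. Part 1: Unstable entropy formula and invariance principle.
arXiv:2509.16981, 2025.

\bibitem{Kechris}
A.~S. Kechris.
\emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{LS}
F.~Ledrappier and J.-M. Strelcyn.
A proof of the estimation from below in Pesin's entropy formula.
\emph{Ergodic Theory Dynam. Systems}, 2:203--219, 1982.

\bibitem{LY1}
F.~Ledrappier and L.-S. Young.
The metric entropy of diffeomorphisms. I. Characterization of measures
satisfying Pesin's entropy formula.
\emph{Ann. of Math. (2)}, 122:509--539, 1985.

\bibitem{LY2}
F.~Ledrappier and L.-S. Young.
The metric entropy of diffeomorphisms. II. Relations between entropy, exponents
and dimension.
\emph{Ann. of Math. (2)}, 122:540--574, 1985.

\bibitem{Mattila}
P.~Mattila.
\emph{Geometry of Sets and Measures in Euclidean Spaces}.
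Cambridge University Press, 1995.

\bibitem{Pesin}
Ya.~B. Pesin.
Characteristic Lyapunov exponents and smooth ergodic theory.
\emph{Russian Math. Surveys}, 32(4):55--114, 1977.

\bibitem{Rokhlin}
V.~A. Rokhlin.
Lectures on the entropy theory of measure-preserving transformations.
\emph{Russian Math. Surveys}, 22(5):1--52, 1967.

\bibitem{Ruelle}
D.~Ruelle.
An inequality for the entropy of differentiable maps.
\emph{Bol. Soc. Brasil. Mat.}, 9:83--87, 1978.

\bibitem{ST}
W.~Sun and X.~Tian.
Dominated splitting and Pesin's entropy formula.
\emph{Discrete Contin. Dyn. Syst.}, 32:1421--1434, 2012.

\bibitem{Part2}
Y.~Tong.
Ledrappier--Young entropy formula for $C^1$ diffeomorphisms with dominated
splitting. Part 2: Entropy formulas and measure dimension.
arXiv:2606.13384, 2026.

\bibitem{Part3}
Y.~Tong.
Ledrappier--Young entropy formula for $C^1$ diffeomorphisms with dominated
splitting. Part 3: Full formula with arbitrary multiplicities.
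arXiv:2610.31086, 2026.

\bibitem{Walters}
P.~Walters.
\emph{An Introduction to Ergodic Theory}. Springer, 1982.

\bibitem{WWZ}
X.~Wang, L.~Wang, and Y.~Zhu.
Formula of entropy along unstable foliations for $C^1$ diffeomorphisms with
dominated splitting.
\emph{Discrete Contin. Dyn. Syst.}, 38:2125--2140, 2018.

\bibitem{Young}
L.-S. Young.
Dimension, entropy and Lyapunov exponents.
\emph{Ergodic Theory Dynam. Systems}, 2:109--124, 1982.

\end{thebibliography}}

\end{document}
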